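\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbf H}
\newcommand{\Hilb}{\mathbf{Hilb}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The saturated ideal of the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilbert scheme $\Hilb^n_{p(t)}$ is known to be cut out, as a scheme, by equations of low degree in the Pl\"ucker coordinates of the Grassmannian of quotients of $H^0(\cO_{\PP^n}(r))$. We study its full homogeneous ideal, in characteristic zero and for all sufficiently large $r$.

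We prove that the degrees of the generators admit no bound in terms of $n$ and $\deg p(t)$: every degree $D\geq2$ occurs for a Hilbert scheme of curves in $\PP^7$. On the other hand, the ideal of the Hilbert scheme of $p$ points in $\PP^n$ is generated by one explicit family of quadrics whenever $n\geq p-1$.

The first result is obtained by localizing the Pl\"ucker ring at a curve with an embedded point. The second comes from the invariant theory of finite commutative algebras.
\end{abstract}
\maketitle

\section*{Introduction}

For every $r$ at least the Gotzmann number of $p(t)$, the Hilbert scheme $\Hilb^n_{p(t)}$ embeds in the Grassmannian of $p(r)$-dimensional quotients of the space of forms of degree $r$ \cite{Go}. Hence it has a saturated ideal $\fD_r$ in the polynomial ring on the Pl\"ucker coordinates.

Much work has gone into finding ideals generated in low degree whose \emph{saturation} is $\fD_r$. Iarrobino and Kleiman gave determinantal equations \cite{IK}. Haiman and Sturmfels \cite{HS} proved that Bayer's equations of degree $n+1$ \cite{Ba} suffice. Brachat, Lella, Mourrain and Roggero \cite{BLMR} lowered the degree to $d+2$, where $d=\deg p(t)$. Quadrics suffice for points \cite{ABM}, and Evain and Roggero \cite{ER} showed that linear forms and quadrics suffice for every $p(t)$ once $r$ exceeds the Gotzmann number.

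Far less is known about $\fD_r$ itself. Its linear forms are considered in \cite{HP}, and small examples are treated in \cite{HS,HMS}. In \cite{BLMR} it is checked by computer, at the Gotzmann number, that the equations of degree $d+2$ generate the saturated ideal for two points in $\PP^2,\PP^3,\PP^4$ and for three points in $\PP^2$. The general case is left open there. In view of \cite{ER}, and of Mumford's theorem on high powers of an ample line bundle \cite{Mu}, one might expect $\fD_r$ to be generated in degree two at least for large $r$.

We show that this expectation fails, and that no bound depending only on $n$ and $d$ can replace it. For all $n\geq7$, $1\leq d\leq n-2$ and $D\geq2$, there is a Hilbert polynomial of degree $d$ such that \emph{$\fD_r$ has a minimal generator of degree $D$ for every sufficiently large $r$} (Theorem \ref{curves}). Thus none of the bounds $n+1$, $d+2$ and $2$ passes from the scheme to its ideal, however positive the embedding.

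Points behave differently. If $p(t)=p$ is constant and $n\geq p-1$, then for large $r$ \emph{the ideal $\fD_r$ is generated by explicit quadrics}, which we call twisted Pl\"ucker relations (Theorem \ref{points}). This range contains the four Hilbert schemes computed in \cite{BLMR}. Every finite scheme of length $p$ embeds in $\PP^{p-1}$, so the theorem also covers Hilbert schemes with many components and with nilpotents. For $n$ large, therefore, the bound $d+2$ holds for the ideals $\fD_r$, $r\gg0$, when $d=0$, and fails for every $d\geq1$.

\medskip
For points we adapt Procesi's method of trace identities \cite{Pr} to semi-invariants of commutative algebras. For invariants of commuting matrices see \cite{Vac}, and for diagrams of general algebraic structures see \cite{Me}. Alternating polynomials were used to describe the smoothable component in \cite{Ha,ES}. The passage from affine to projective space uses diagonal subalgebras, as in \cite{CHTV}.

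For curves we start from the classical degeneration of two skew lines to two incident lines with an embedded point \cite{CCN}. The displacement of the lines factors as $\delta=\eta T$, where $T$ is the direction of the embedded point. We attach further curves that force $\delta$ to satisfy certain homogeneous equations. A form in the saturation of these equations then yields a new generator of $\fD_r$. Encoding equations by incidences is in the spirit of Mn\"ev's theorem and of \cite{Va}. The determinants that make the relation global go back to \cite{Fo,KM}.

\medskip
Section \ref{notation} fixes the notation. Sections \ref{identities} and \ref{equations} treat points. Section \ref{localization} gives a local criterion for the existence of a minimal generator of $\fD_r$. The curves are constructed in Section \ref{configuration}, and the criterion is applied to them in Section \ref{high}. Section \ref{examples} contains examples and the cases that remain open.

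\section{Notation}\label{notation}

The field $k$ is algebraically closed of characteristic zero, $S=k[x_0,\dots,x_n]$ with $n\geq1$, and $\HH=\Hilb^n_{p(t)}$. For $r$ at least the Gotzmann number, $\cA_r$ is the vector bundle on $\HH$ with fibre $H^0(\cO_Z(r))$ at $Z$. We set
\[
\cL_r=\det\cA_r,\qquad \cM_r=\cL_{r+1}\otimes\cL_r^{-1},\qquad P_r=\textstyle\bigwedge^{p(r)}S_r .
\]
For a tuple $u$ of $p(r)$ forms of degree $r$, the Pl\"ucker coordinate $\Delta(u)\in P_r$ is their exterior product. We use the same symbol for the section of $\cL_r$ that it defines. Then
\[
\fD_r=\ker\Big(\Sym P_r\longrightarrow\bigoplus_jH^0(\HH,\cL_r^j)\Big).
\]

If $p(t)=p$ is constant, these bundles are defined for all $r$. In that case $\cM_r=\cM$ is the norm of $\cO(1)$, and $\Delta(gu_1,\dots,gu_p)=\mathrm{Nm}(g)\Delta(u_1,\dots,u_p)$ on $\HH$ for every form $g$.

We will use the following fact \cite[19.9.8]{EGA}.
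\begin{itemize}
\item[$(*)$] Let $V\to T$ be a smooth morphism of noetherian schemes and let $V^\circ\subset V$ be open. Restriction of sections of a line bundle to $V^\circ$ is injective if $V^\circ$ is dense in every fibre. It is bijective if the complement has codimension at least two in every fibre.
\end{itemize}

\section{Identities of finite algebras}\label{identities}

Let $p\geq1$ and $A=k[x_1,\dots,x_n]$. We view $\bigwedge^pA$ as the module of alternating tensors over the ring $\Sigma=(A^{\otimes p})^{\fS_p}$. For $u\in A$, the element $\tr(u)=\sum_i1\otimes\dots\otimes u\otimes\dots\otimes1$ of $\Sigma$ acts by
\begin{equation}\label{trace}
\tr(u)\,\Delta(a_1,\dots,a_p)=\sum_i\Delta(a_1,\dots,ua_i,\dots,a_p).
\end{equation}
Let $\mathsf R$ be the quotient of $\Sym_\Sigma(\bigwedge^pA)$ by the Pl\"ucker relations, that is, by the case $u=1$ of
\begin{equation}\label{plucker}
\sum_{i=0}^p(-1)^i\Delta(a_0,\dots,\widehat{a_i},\dots,a_p)\,\Delta(ua_i,b_2,\dots,b_p)=0.
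\end{equation}
Then \eqref{plucker} holds in $\mathsf R$ for every $u\in A$: multiply a Pl\"ucker relation by $\tr(u)$ and apply \eqref{trace} to the second factors.

For $B\subset\{1,\dots,N\}$, let $\mathsf a_B\in k[\fS_N]$ be the signed sum of the permutations of $B$. Let $J$ be the two-sided ideal of $k[\fS_N]$ corresponding to the partitions with more than $p$ rows.

\begin{lemma}\label{cramer}
If $|B|=p$, then $\mathsf a_BJ\subset\sum_{i\notin B}\mathsf a_{B\cup\{i\}}\,k[\fS_N]$.
\end{lemma}

\begin{proof}
Put $\zeta=\sum_{i\notin B}\big(1-\sum_{b\in B}(b\;i)\big)$. It commutes with $\fS_B\times\fS_{B^c}$, and $\zeta\mathsf a_B=\sum_i\mathsf a_{B\cup\{i\}}$. So it suffices to show that $\zeta$ is invertible on $\mathsf a_BV_\lambda$ for each irreducible module $V_\lambda$ with more than $p$ rows.

By Pieri's rule, $\mathsf a_BV_\lambda$ is a sum of modules $\mathrm{sgn}\otimes V_\nu$, where $\lambda$ is obtained from $\nu$ by adding one box in each of $p$ rows $i_1<\dots<i_p$. The sum of all transpositions acts on an irreducible module by the sum of the contents of the boxes. Applying this to $\fS_N$, $\fS_B$ and $\fS_{B^c}$, we find that $\zeta$ acts on $\mathrm{sgn}\otimes V_\nu$ by
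\[
\Big(|\nu|-\sum_{l=1}^p\nu_{i_l}\Big)+\sum_{l=1}^p(i_l-l).
\]
Both terms are nonnegative. If both vanish, then $\lambda$ has at most $p$ rows.
\end{proof}

\begin{proposition}\label{affine}
Let $j\geq1$, and let $\cL$ be the determinant of the tautological bundle on the Hilbert scheme of $p$ points in $\mathbb A^n$.
\begin{enumerate}[(i)]
\item If $n\geq p-1$, every form of degree $j$ in the elements $\Delta(a)$ that vanishes as a section of $\cL^j$ is zero in $\mathsf R$.
\item If $n\geq p$, every section of $\cL^j$ is a form of degree $j$ in the $\Delta(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $U=k^p$, and let $\mathbb T$ be the affine space of tuples $(\mu,e,\xi_1,\dots,\xi_n)$ with $\mu\colon U\otimes U\to U$ and $e,\xi_i\in U$. Let $V\subset\mathbb T$ be the closed subscheme where $\mu$ is commutative and associative with unit $e$. Let $V^\circ\subset V$ be the open subset where the $\xi_i$ generate this algebra. Then $V^\circ$ is the frame bundle of the tautological bundle. Sections of $\cL^j$ are the $\mathrm{GL}(U)$-semi-invariants of weight $j$ on $V^\circ$, and $\Delta(a)$ is $\det(a_1(\xi),\dots,a_p(\xi))$.

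The scheme $V$ is a trivial vector bundle over the scheme of algebra structures. In each fibre, $V^\circ$ contains all tuples that span $U/ke$. By $(*)$, restriction from $V$ to $V^\circ$ is injective for $n\geq p-1$ and bijective for $n\geq p$.

\emph{Step 2.} A \emph{diagram} of weight $j$ is a finite directed graph in which every output is joined to one input and conversely. Its vertices are of the following types: $\mu$, with two ordered inputs and one output; $e$ and $\xi_i$, with one output; and exactly $j$ vertices $\det$, with $p$ ordered inputs. Contraction turns a diagram into a semi-invariant on $\mathbb T$.

A multilinear semi-invariant is an equivariant map $U^{\otimes N}\to(\bigwedge^pU)^{\otimes j}\otimes U^{\otimes N-jp}$, and $\operatorname{End}_{\mathrm{GL}(U)}(U^{\otimes N})=k[\fS_N]/J$ by Schur--Weyl duality. Hence diagrams span the semi-invariants. By Lemma \ref{cramer}, the linear relations among them are generated by relabelling, by skew-symmetry of $\det$, and by the following \emph{Cramer relations}: antisymmetrizing over the $p$ inputs of one vertex $\det$ and one further input gives zero.

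A connected component of a diagram is either a vertex $\det$ fed by $p$ trees, or an oriented cycle fed by trees. Read a tree as the product of its leaves, with $e=1$ and $\xi_i=x_i$. To a component of the first kind we assign $\Delta(a_1,\dots,a_p)$, where the $a_i$ are its trees. To one of the second kind we assign $\tr(u)$, where $u$ is the product of its trees. Let $\varphi\in\mathsf R_j$ be the product of these values over all components.

On $V$, a diagram equals the corresponding product of determinants and traces of multiplication operators. These satisfy \eqref{trace}, which proves (ii).

\emph{Step 3.} We check that $\varphi$ kills the Cramer relations. Cut the $p+1$ edges involved, and follow the directed path that starts at the further input. If it ends at another vertex $\det$, then $\varphi$ sends the relation to a multiple of \eqref{plucker}.

Otherwise the components affected contain only one vertex $\det$. The relation is then the product of a fixed diagram and a relation of weight one. On a diagram of weight one, $\varphi\in\bigwedge^pA\subset A^{\otimes p}$ is exactly the function of $\xi$ obtained by taking $(\mu,e)$ to be the product algebra $k^p$. So $\varphi$ kills every relation of weight one.

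Thus $\varphi$ is a linear map on the semi-invariants of weight $j$ on $\mathbb T$. By complete reducibility, those lying in the ideal of $V$ are spanned by differences of two diagrams related by one application of commutativity, associativity or the unit law. These moves do not change $\varphi$; note that an empty cycle has value $p=\tr(1)$. Hence $\varphi$ descends to $V$. It sends a form in the $\Delta(a)$ to its class in $\mathsf R$, and (i) follows from Step 1.
\end{proof}

\section{Equations for Hilbert schemes of points}\label{equations}

For $0\leq c\leq r$, forms $g,h\in S_c$ and forms $a_i,b_i\in S_{r-c}$, the \emph{twisted Pl\"ucker relation} is the quadric
\begin{equation}\label{twisted}
\sum_{i=0}^p(-1)^i\,\Delta(ga_0,\dots,\widehat{ga_i},\dots,ga_p)\;\Delta(ha_i,hb_2,\dots,hb_p).
\end{equation}
It lies in $\fD_r$, since on $\HH$ it equals $\mathrm{Nm}(gh)$ times a Pl\"ucker relation.

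\begin{theorem}\label{points}
Let $p(t)=p\geq1$ be constant and let $n\geq p-1$. For all sufficiently large $r$, the ideal $\fD_r$ is generated by the quadrics \eqref{twisted}. If $n\geq p$, then moreover $\Sym^jP_r\to H^0(\HH,\cL_r^j)$ is surjective for all $j\geq1$.
\end{theorem}

\begin{proof}
Let $\mathbf T$ be the polynomial ring on the vector space $(S_1^{\otimes p})^{\fS_p}$, which is spanned by the tensors $\ell^{\otimes p}$. These have no common zero on $(\PP^n)^p$. So $\bigoplus_rS_r^{\otimes p}$ is a finite $\mathbf T$-module, and so is its submodule $\bigoplus_rP_r$. Choose $m$ such that $\mathbf E=\bigoplus_{r\geq m}P_r$ is generated by $P_m$.

The algebra $\mathbf R=\Sym_{\mathbf T}\mathbf E$ is a bigraded quotient of $\mathbf T\otimes\Sym P_m$. Sending $\ell^{\otimes p}$ to $\mathrm{Nm}(\ell)$ gives maps $\mathbf R_{i,j}\to H^0(\cM^i\otimes\cL_m^j)$. Let $\mathbf J$ be their kernel in degrees $j\geq1$. Let $\mathbf J'\subset\mathbf J$ be the ideal generated by the Pl\"ucker relations of all the $P_r$ with $r\geq m$.

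\emph{Step 1.} On setting $x_0^{\otimes p}=1$, the module $\mathbf E$ becomes $\bigwedge^pA$. The ring $\mathbf T$ maps onto $\Sigma$, because the elementary multisymmetric functions generate $\Sigma$ \cite[Chapter II]{We}. By Proposition \ref{affine}(i), the module $\mathbf J/\mathbf J'$ vanishes after inverting $x_0^{\otimes p}$, and by symmetry after inverting any $\ell^{\otimes p}$. It is finitely generated over $\mathbf T\otimes\Sym P_m$. Therefore there is $i_0$ such that $\mathbf J_{i,j}=\mathbf J'_{i,j}$ for all $i\geq i_0$ and all $j$.

\emph{Step 2.} The map defining $\fD_r$ factors through the surjection
\[
\Sym P_r\longrightarrow\mathbf R^{(r)}:=\bigoplus_j\mathbf R_{j(r-m),j}.
\]
The ideal $\mathbf J'$ is generated by finitely many Pl\"ucker relations. So for large $r$, Step 1 shows that $\mathbf J\cap\mathbf R^{(r)}$ is generated by products of a Pl\"ucker relation of some $P_{r-c}$ with $2c$ tensors $\ell^{\otimes p}$. Such a product is the image of \eqref{twisted}, with $g$ and $h$ products of $c$ linear forms.

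\emph{Step 3.} The Segre--Veronese ring $\bigoplus_j\mathbf T_{j(r-m)}\otimes\Sym^jP_m$ is defined by the binomials that exchange one variable of $\mathbf T$ between two factors. Suppose that $r-m$ exceeds the degrees of the relations of $\mathbf E$. Then $\mathbf R^{(r)}$ is the quotient of this ring by the ideal generated by the kernel of $\mathbf T_{r-m}\otimes P_m\to P_r$. Hence the kernel of $\Sym P_r\to\mathbf R^{(r)}$ is generated by the quadrics
\[
\Delta(\ell a)\Delta(\ell'b)-\Delta(\ell b)\Delta(\ell'a),\qquad \ell,\ell'\in S_1,\quad a,b\in(S_{r-1})^p,
\]
which also appear in \cite{ER}.

These are combinations of \eqref{twisted} with $g=\ell$ and $h=\ell'$. Indeed, for $W=S_{r-1}$, the cokernel of $\bigwedge^{p+1}W\otimes\bigwedge^{p-1}W\to\bigwedge^pW\otimes\bigwedge^pW$ is the Schur module of shape $(2^p)$, which lies in the symmetric square. So the image contains all skew tensors. This proves the first assertion.

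\emph{Step 4.} Let $n\geq p$ and $j\geq1$. By Proposition \ref{affine}(ii), the sheaf on $\Proj\mathbf T$ associated with $(\mathbf R/\mathbf J)_{\bullet,j}$ is the direct image of $\cL_m^j$. A finite bigraded free resolution of $\mathbf R/\mathbf J$ bounds the regularity of these $\mathbf T$-modules independently of $j$. So $\mathbf R_{i,j}$ maps onto $H^0(\cM^i\otimes\cL_m^j)$ for all $i$ beyond a bound independent of $j$. Take $i=j(r-m)$.
\end{proof}

\section{Localization of the Pl\"ucker ring}\label{localization}

Let $Z_0\subset\PP^n$ be a reduced closed subscheme without isolated points, let $o\in Z_0$ be a closed point, and put $p(t)=\chi(\cO_{Z_0}(t))+1$. Let $F\subset\HH$ be the locus of the schemes $Z\supset Z_0$ with $\cI_{Z_0}/\cI_Z\simeq k(o)$. Fix $m$ at least the Gotzmann number of $p(t)$.

Let $j\geq m$, let $\ell\in S_1$, and let $\omega$ be a tuple of $p(j+1)-p(j)$ forms of degree $j+1$. We define
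\[
\theta_j(\ell;\omega)=\det\big((\ell,\omega)\colon\cA_j\oplus\cO^{\,p(j+1)-p(j)}\to\cA_{j+1}\big)\in H^0(\cM_j),
\]
so that
\begin{equation}\label{raise}
\theta_j(\ell;\omega)\,\Delta(u)=\Delta(\ell u,\omega).
\end{equation}
Where $\ell$ is a nonzerodivisor on $\cO_Z$, the $\theta_j(\ell;\omega)$ are the Pl\"ucker coordinates of the hyperplane section of $Z$ by $\ell$. Let $\Theta\subset H^0(\cM_m)$ be the span of all the $\theta_m(\ell;\omega)$. It has no base points, so it defines a morphism $\pi\colon\HH\to\Proj\Sym\Theta$.

\begin{lemma}\label{fibre}
The locus $F$ is the support of a fibre of $\pi$.
\end{lemma}

\begin{proof}
If $\cI_{Z_0}/\cI_Z\simeq k(q)$, then $\theta_m(\ell;\omega)$ at $Z$ is, up to a constant, $\ell(q)$ times the analogous determinant for $Z_0$. So two such schemes have the same image exactly when they have the same point $q$. Conversely, if $\pi(Z)=\pi(F)$, then $Z$ and $Z_0$ have the same general hyperplane sections. Hence $Z\supset Z_0$, and $\cI_{Z_0}/\cI_Z$ has length one.
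\end{proof}

Let $\widehat\HH$ be the formal completion of $\HH$ along $F$. Let $\Gamma\subset H^0(\widehat\HH,\cO)$ be the image of the completed local ring of $\Proj\Sym\Theta$ at $\pi(F)$. By a \emph{deformation} we mean a flat family $Z_R\subset\PP^n_R$, over a finite local $k$-algebra $R$, whose special fibre is in $F$. It determines a map $\Gamma\to R$. A section of a line bundle on $\widehat\HH$ that vanishes on all deformations is zero.

For general $\ell$ and suitable $\omega_0$, the ratios $\theta_m(\ell;\omega)/\theta_m(\ell;\omega_0)$ belong to $\Gamma$. So the hyperplane section by $\ell$ of the universal family over $\widehat\HH$ is pulled back from a flat subscheme of $\PP^n_\Gamma$. By Hensel's lemma we obtain:
\begin{itemize}
\item[$(**)$] A general point of any component of $Z_0$ extends to a $\Gamma$-point of $\PP^n$ that lies on every deformation.
\end{itemize}

The next lemma says that Pl\"ucker coordinates of large degree $r$ absorb polynomials in $\Theta$.

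\begin{lemma}\label{absorb}
Fix $\nu\geq1$. For all large $r$ there is a section $\sigma$ of $\cL_r\otimes\cL_m^{-1}\otimes\cM_m^{-\nu}$, nowhere zero on $F$, such that $\sigma\cdot\Sym^\nu\Theta$ lies in the span of the products $\prod_{j=m}^{r-1}\theta_j(\ell_j;\omega_j)$. In particular, by \eqref{raise}, $\sigma\cdot\Sym^\nu\Theta\cdot P_m$ lies in the image of $P_r$.
\end{lemma}

\begin{proof}
Let $i\geq m$, and let $\omega'$ be a tuple of $p(i+2)-2p(i+1)+p(i)$ forms of degree $i+2$. We first construct sections $c_i(\ell,\ell';\omega')$ of $\cM_{i+1}\otimes\cM_i^{-1}$, symmetric in $\ell,\ell'$ up to sign, such that
\begin{equation}\label{chow}
\theta_{i+1}(\ell;\ell'\omega,\omega')=c_i(\ell,\ell';\omega')\,\theta_i(\ell;\omega)\quad\text{for all }\omega.
\end{equation}
Work on $\HH\times S_1\times S_1$. On the open set where $\ell$ is a nonzerodivisor, let $c_i$ be the determinant of the map given by $(\ell',\omega')$ between the cokernels of $\ell$ in degrees $i+1$ and $i+2$. Where $\ell'$ is a nonzerodivisor, exchange the roles of $\ell$ and $\ell'$. The two definitions agree on the overlap up to a fixed sign. Indeed, after multiplication by $\theta_i(\ell;\omega)\theta_i(\ell';\bar\omega)$, which locally can be chosen invertible, both give the determinant of
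\[
(\ell\ell',\ \ell\bar\omega,\ \ell'\omega,\ \omega')\colon\cA_i\oplus\cO^{\,p(i+2)-p(i)}\to\cA_{i+2}.
\]
The locus where both $\ell$ and $\ell'$ are zerodivisors has codimension at least two in each fibre over $\HH$. By $(*)$, the section $c_i$ extends and \eqref{chow} holds everywhere.

Choose general linear forms $\ell_0,\dots,\ell_N$ and sections $\vartheta_b=\theta_m(\ell_b;\omega_b)$, nonzero on $F$, such that $\vartheta_1,\dots,\vartheta_N$ is a basis of $\Theta$. For each $i$ and each $b\geq1$, choose $\omega'$ so that $c_{i,b}=c_i(\ell_b,\ell_0;\omega')$ is nonzero on $F$. This is possible because all members of $F$ have the same section by $\ell_b$, and $\ell_0$ is a nonzerodivisor on it. By \eqref{chow}, the sections $\pm\theta_j(\ell;\omega)$ include
\[
\vartheta_b\prod_{i=m}^{j-1}c_{i,b}\qquad\text{and}\qquad\vartheta_0\prod_{i=m}^{j-1}c_{i,b_i},
\]
with arbitrary indices $b,b_i\geq1$.

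Let $r\geq m+\nu(N+1)$, and take a monomial of degree $\nu$ in $\vartheta_1,\dots,\vartheta_N$. For the first $\nu$ values of $j$, use sections of the first kind, one for each factor of the monomial. For the remaining values, use sections of the second kind. For each $i<m+\nu$, choose the free indices $b_i$ so that every $c_{i,b}$ with $b\geq2$ occurs exactly $\nu$ times in the whole product. For $i\geq m+\nu$, take $b_i=1$. Up to sign, the product is the given monomial times a section $\sigma$ that does not depend on the monomial.
\end{proof}

Let $D\geq2$. A \emph{test algebra} is a finitely generated graded algebra $Q$, generated by $Q_1$ over a finite local $k$-algebra $Q_0$, together with a morphism from $Y=\Proj Q$ to $\HH$ with image in $F$, such that:
\begin{enumerate}[(T1)]
\item $Q_j\to H^0(\cO_Y(j))$ is injective for $0\leq j<D$;
\item there are isomorphisms $\cL_r|_Y\simeq\cO_Y(1)$ for $r\geq m$, under which each $P_r$ maps into $Q_1$ and each $\theta_r(\ell;\omega)$ maps into $Q_0$.
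\end{enumerate}
These conditions give well-defined homomorphisms $\Gamma\to Q_0$ and $\Sym P_r\to Q$.

\begin{proposition}\label{criterion}
Suppose that $f\in\Gamma\otimes\Sym^DP_m$ vanishes on $\widehat\HH$ and has nonzero image in a test algebra $Q$. Then $\fD_r$ has a minimal generator of degree $D$ for all sufficiently large $r$.
\end{proposition}

\begin{proof}
Consider the kernel of $\cO\otimes\Sym^DP_m\to\pi_*\cL_m^D$ at the point $\pi(F)$. By flatness of completion and the theorem on formal functions, $f$ is a $\Gamma$-linear combination of elements of this kernel. One of them has nonzero image in $Q$. After multiplying it by a form that does not vanish at $\pi(F)$, we obtain $f'\in\Sym^{\nu D}\Theta\otimes\Sym^DP_m$, for some $\nu$, which vanishes on all of $\HH$ and has nonzero image in $Q$.

Lift $f'$ to $\Sym^D(\Sym^\nu\Theta\otimes P_m)$ and multiply each factor by $\sigma$. By Lemma \ref{absorb}, this produces an element $f_r\in(\fD_r)_D$. By (T2), $\sigma\vartheta_1^\nu$ restricts to an element of $Q_0$, so $\sigma$ restricts to a unit of $Q_0$. Hence $f_r$ has nonzero image in $Q$. By (T1), every element of $\fD_r$ of degree less than $D$ maps to zero in $Q$. So these elements do not generate $f_r$.
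\end{proof}

\section{A configuration of curves}\label{configuration}

Fix $n\geq7$ and $D\geq2$, and put $s=D+1$. Let $G_1,G_2,G_3\in k[y_1,y_2,y_3]$ be products of $s$ linear forms each. We require that their $3s$ factors, together with $y_1,y_2,y_3$, form a set $\mathcal H$ of pairwise non-proportional forms. Put
\[
g_1=y_1G_2G_3,\qquad g_2=y_2G_1G_3,\qquad g_3=y_3G_1G_2,\qquad G=G_1G_2G_3.
\]
Then $\deg g_a=2s+1$, $\deg G=2s+1+D$ and
\begin{equation}\label{syzygy}
y_aG=G_ag_a.
\end{equation}
Up to sign, these four forms are the maximal minors of the matrix obtained by adding the row $(y_1,y_2,y_3)$ to $\operatorname{diag}(G_1,G_2,G_3)$. They have no common factor. By the Hilbert--Burch theorem they minimally generate a saturated ideal. Hence
\begin{equation}\label{saturation}
(g_1,g_2,g_3)^{\mathrm{sat}}/(g_1,g_2,g_3)=k\cdot G\neq0.
\end{equation}

Take a linear $\PP^7\subset\PP^n$ with coordinates $x,y_1,y_2,y_3,v,w,z_1,z_2$, and in it
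\[
K=\{x=y=0\},\quad M=\{z=0\},\quad L=\{w=y=z=0\},\quad L'=\{v=y=z=0\}.
\]
Thus $K\simeq\PP^3$ and $M\simeq\PP^5$, and the lines $L,L'$ meet at a point $o$. We project from $K$ to the $\PP^3$ with coordinates $(x:y)$. A $3$-space of $\PP^7$ disjoint from $K$ is the graph of a linear map $(x,y)\mapsto(v,w,z)$. We choose the following complete intersection surfaces, each general subject to the stated conditions.
\begin{enumerate}[(a)]
\item A smooth quadric $X_K\subset K$ through $L\cap K$ and $L'\cap K$.
\item For each $h\in\mathcal H$, the plane $X_h$ defined by $h=0$ in a graph that meets $L$. For $a=1,2,3$, the surface $X_a$ defined by $g_a=0$ in a graph that meets $L'$. Each surface has its own graph.
\item For each pair $(h,a)$ with $h\mid g_a$, take $\binom{2s+3}{2}$ general points $q$ of $\{h=0\}\subset\PP^3$. For each $q$, take a plane in the fibre $\langle K,q\rangle\simeq\PP^4$ through the points of $X_h$ and $X_a$ over $q$. We call these planes \emph{connectors}.
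\item The intersection $X_M$ of three quadrics of $M$ through two general points of $L$ and two general points of $L'$.
\end{enumerate}
We denote all these surfaces by $X_i$.

The graphs in (b) are pairwise disjoint, because the difference of two of the linear maps is invertible. The line joining the two prescribed points of a connector meets $K$ in a general point of a plane, hence off $X_K$. The connector meets $K$ in a general line through that point. So the connectors are pairwise disjoint and miss $L\cup L'$, and each meets $X_K$ transversally in two points. The points of three graphs over $q$ are not collinear, so a connector meets no third surface of (b). The quadrics in (d) have only the four chosen points as base locus, so $X_M$ misses the other surfaces.

Thus the surfaces and the two lines meet pairwise in finitely many reduced points, no three of them have a common point, and no surface contains $o$. The intersection points other than $o$ will be called \emph{nodes}.

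Let $W_0=L\cup L'\cup\bigcup X_i$. Choose $e>2$ so large that
\begin{equation}\label{ext}
\Ext^1(\cI_{W_0},\cO_{X_i}(-e))=0\quad\text{for all }i.
\end{equation}
This is possible by a presentation of $\cI_{W_0}$ by sums of line bundles, since $H^0(\cO_{X_i}(c))$ and $H^1(\cO_{X_i}(c))$ vanish for $c<0$. We also take $e$ larger than the number of nodes. Let $C_i$ be the section of $X_i$ by a general hypersurface of degree $e$ through the nodes on $X_i$. It is a reduced curve, by Bertini's theorem.

Finally fix $1\leq d\leq n-2$. Let $\Lambda$ be a $d$-plane disjoint from all these curves if $d\geq2$, and let $\Lambda=\emptyset$ if $d=1$. We apply Section \ref{localization} to the point $o$ of
\[
Z_0=L\cup L'\cup\bigcup_iC_i\cup\Lambda.
\]
A member of $F$ is $Z=E\cup\bigcup C_i\cup\Lambda$, where $E$ is $L\cup L'$ with an embedded point at $o$.

\begin{lemma}\label{pieces}
For every deformation $Z_R$ there are flat deformations $E_R,\Lambda_R\subset Z_R$ of $E,\Lambda$, and complete intersections $X_{i,R}$ deforming the $X_i$, with the following properties.
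\begin{enumerate}[(i)]
\item $Z_R\subset E_R\cup\bigcup X_{i,R}\cup\Lambda_R$ as schemes.
\item Every node extends to an $R$-point lying on both pieces through it.
\item Every linear or quadratic form vanishing on $X_i$ has a lift over $\Gamma$ that vanishes on $X_{i,R}$ for every deformation. The same holds for linear forms and $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The connected component $\Lambda$ deforms separately, so we omit it in (i) and (ii). Let $W=E\cup\bigcup X_i$. Then $\cI_Z/\cI_W=\bigoplus\cO_{X_i}(-e)$. The obstructions to deforming the subsheaf $\cI_W$ along with $\cI_Z$ lie in $\Ext^1(\cI_W,\cI_Z/\cI_W)$ \cite[Section 4.4]{Se}. This group vanishes by \eqref{ext}, as $o\notin X_i$. So $Z_R$ lies in a flat deformation $W_R$ of $W$.

The scheme $W_R$ induces an embedded deformation of $X_i$ minus its nodes. This extends to a complete intersection $X_{i,R}$, by induction on the length of $R$. Indeed, at each step we lift the equations. The lift differs from the given deformation by a section of the normal bundle off the nodes. This section extends over the nodes because $X_i$ has depth two, and it comes from a change of the equations. We have $X_{i,R}\subset W_R$, since $X_{i,R}$ has no embedded points.

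Near a node of $X_i$ and a line, the kernel of $\cO_{W_R}\to\cO_{X_{i,R}}$ is flat. Its special fibre is the ideal of the node in the line, so it is cyclic. Its annihilator therefore defines a flat deformation of the line. These glue with $W_R$ along the rest of $E$ to give $E_R$.

At any node, the map from $\cO_{W_R}$ to the sum of the structure sheaves of the two pieces is injective on the special fibre. So it is injective, with flat cokernel of rank one. That cokernel is the structure sheaf of the intersection. This proves (i) and (ii).

For (iii), let $c\leq2$. Since $e>2$, there are general points of $C_i$ at which evaluation is an isomorphism on $H^0(\cO_{X_i}(c))$. Extend them to $\Gamma$-points by $(**)$. The evaluation map on $S_c\otimes\Gamma$ is surjective, so every form vanishing on $X_i$ lifts to its kernel. By (i) the points lie on $X_{i,R}$. As $H^1(\cO_{X_i}(c))=0$, evaluation is an isomorphism on $H^0(\cO_{X_{i,R}}(c))$, and the lift vanishes on $X_{i,R}$. The argument for $\Lambda$ is the same.
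\end{proof}

The \emph{first} and \emph{second branch} of $E_R$ are its open subschemes supported on $L\setminus o$ and $L'\setminus o$.

\begin{lemma}\label{lines}
We have $H^0(\cO_{E_R})=R\oplus R\tau$, where $\tau$ reduces to a generator of the nilradical of $\cO_E$, vanishes on the first branch, and equals a constant $\eta\in R$ on the second. If $E$ lies in a plane, then $\eta=0$.
\end{lemma}

\begin{proof}
Let $\kappa,\kappa'$ be $R$-points of $E_R$ extending $L\cap K$ and $L'\cap K$. Since $H^1(\cO_E)=0$, the sections of $\cO$, $\cO(\kappa)$, $\cO(\kappa')$ and $\cO(\kappa+\kappa')$ form free $R$-modules, with bases
\[
\{1,\tau\},\qquad\{1,\tau,\alpha\},\qquad\{1,\tau,\beta\},\qquad\{1,\tau,\alpha,\beta\}.
\]
Here $\alpha,\beta$ lift $v/x,w/x$, and $\tau$ lifts a generator of the nilradical. Normalize $\tau(\kappa)=0$. Then $\tau^2=\gamma\tau$ with $\gamma\in R$, and $\alpha\tau$ is regular.

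After subtracting from $\alpha$ an element of the maximal ideal of $R$, we may assume $\alpha\tau=c\in R$. Multiplying by $\tau$ gives $\gamma c=c\tau$, so $c=0$. Hence $\tau$ vanishes on the first branch. Put $\eta=\tau(\kappa')$. In the same way we may assume $\beta(\tau-\eta)=0$, and then $\tau=\eta$ on the second branch.

Write $\alpha\beta=c_0+c_1\tau+c_2\alpha+c_3\beta$. This section is killed by $\tau$ and by $\tau-\eta$, hence by $\eta$. So $c_1\eta=0$. If $E$ is planar, then $vw/x^2$ generates its nilradical, so $c_1$ is a unit.
\end{proof}

Consequently, suppose that two linear forms $\ell,\ell_0$ over $R$ vanish at one given $R$-point on each branch, and that $\ell_0(o)\neq0$. Then $\ell/\ell_0$ is regular on $E_R$, and so
\begin{equation}\label{linear}
\ell|_{E_R}=(b+b'\tau)\,\ell_0\qquad\text{with }b,b'\in R.
\end{equation}

\section{Generators of high degree}\label{high}

\begin{theorem}\label{curves}
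Let $n\geq7$, $1\leq d\leq n-2$ and $D\geq2$. There is a Hilbert polynomial $p(t)$ of degree $d$ such that, for all sufficiently large $r$, the saturated ideal $\fD_r$ of $\Hilb^n_{p(t)}$ has a minimal generator of degree $D$.
\end{theorem}

\begin{proof}
Take $p(t)=\chi(\cO_{Z_0}(t))+1$, with $Z_0$ as in Section \ref{configuration}, and fix a large $m$. We verify the hypotheses of Proposition \ref{criterion} in four steps.

\smallskip
\emph{Step 1. The displacement of the two lines.} By Lemma \ref{pieces}(iii), the forms $x,y_1,y_2,y_3$ lift to linear forms over $\Gamma$ that vanish on every $X_{K,R}$. Let $V$ be their span, and let $\tilde x$ be the lift of $x$. The module $V$ defines a projection to $\PP^3_\Gamma$. Evaluating at three $\Gamma$-points, as in the proof of that lemma, we lift each $h\in\mathcal H$ to a form $\tilde h\in V$ that vanishes on every $X_{h,R}$. Then $\tilde x,\tilde y_1,\tilde y_2,\tilde y_3$ is a basis of $V$.

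In any deformation, the forms of $V$ vanish at the two nodes of $X_K$ with the lines. So \eqref{linear} applies to them with $\ell_0=\tilde x$. For $\tilde h$ we have $b=0$, because $\tilde h$ also vanishes at the node of $X_h$ with $L$. In particular
\begin{equation}\label{direction}
\tilde y_a=T_a\tau\tilde x\quad\text{on }E_R,\qquad T_a\in R.
\end{equation}
It also follows that the coefficient of $\tilde x$ in $\tilde h$ vanishes in every $R$, hence in $\Gamma$. So each $\tilde h$ is a linear form in the $\tilde y_a$. Replacing every factor $h$ by $\tilde h$, we obtain ternary forms $\tilde g_a,\tilde G_a,\tilde G$ over $\Gamma$ that satisfy \eqref{syzygy}.

Let $\delta_a\in\Gamma$ be the value of $\tilde y_a/\tilde x$ at a $\Gamma$-point given by $(**)$ on $L'$. In every deformation $\delta_a=\eta T_a$, and the second branch minus its point on $K$ projects to $(1:\delta)$. We claim that
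\begin{equation}\label{forced}
\tilde g_a(\delta)=0,\qquad a=1,2,3.
\end{equation}
The surface $X_{a,R}$ projects isomorphically onto a surface $\{g_{a,R}=0\}\subset\PP^3_R$ of degree $2s+1$. A deformed connector is a plane containing two disjoint $R$-points of $X_{K,R}$, so it projects to a single $R$-point. This point lies on $\{\tilde h=0\}$ and on $\{g_{a,R}=0\}$. For a fixed pair $(h,a)$, these points impose independent conditions on the forms of degree $2s+1$ on the plane $\{\tilde h=0\}$, and their number is the dimension of that space. Hence $\tilde h$ divides $g_{a,R}$ whenever $h$ divides $g_a$.

Any two of the $\tilde h$ form a regular sequence. So $g_{a,R}$ is a unit times $\tilde g_a$. Evaluating at the node of $X_a$ with $L'$ gives \eqref{forced}.

\smallskip
\emph{Step 2. The relation.} Each $X_i$ lies on a quadric that misses $o$, and $\Lambda$ lies on a hyperplane that misses $o$. By Lemma \ref{pieces}(iii), and since $m$ is large, there is a form $\psi$ of degree $m-1$ over $\Gamma$ that is nonzero at $o$ and vanishes on all $X_{i,R}$ and $\Lambda_R$. Let $u$ be a tuple of forms giving a basis of $H^0(\cO_{Z_0}(m))$, and put
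\[
\Delta_a=\Delta(u,\psi\tilde y_a)\in\Gamma\otimes P_m.
\]
Choose a polynomial $\Phi(y;y')$ over $\Gamma$, of bidegree $(2s+1,D)$, with $\Phi(y;y)=\tilde G(y)$. Define
\[
f=\Phi(\delta_1,\delta_2,\delta_3;\Delta_1,\Delta_2,\Delta_3)\in\Gamma\otimes\Sym^DP_m.
\]
We show that $f$ vanishes on every deformation.

The function $\tau$ is constant near each node on $E_R$. So the section $\psi\tau\tilde x$ of $\cO_{E_R}(m)$ extends by zero to a section $\xi$ of $\cO_{Z_R}(m)$. By Lemma \ref{pieces}(i) and \eqref{direction}, we have $\psi\tilde y_a=T_a\xi$ on $Z_R$. The tuple $(u,\xi)$ is a basis of $H^0(\cO_{Z_R}(m))$. In the resulting trivialization $\Delta_a=T_a$, and
\[
f=\eta^{2s+1}\tilde G(T),\qquad T_af=\tilde G_a(T)\,\tilde g_a(\delta)=0 .
\]
So $f=0$ if some $T_a$ is a unit.

Otherwise $y_1,y_2,y_3$ vanish on $E$, and we show that $\eta=0$. If $E\subset M$, then $E$ is planar and Lemma \ref{lines} applies. If $E\not\subset M$, choose a linear form $\ell$ vanishing on $X_{M,R}$ whose reduction does not vanish on $E$. Apply \eqref{linear} with one node of $X_M$ on each branch. The other two nodes give $b=0$ and $b'\eta=0$. As $\ell$ does not vanish on $E$, the element $b'$ is a unit, and again $\eta=0$.

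\smallskip
\emph{Step 3. The test algebra.} From now on $\eta,T_1,T_2,T_3$ are variables of degrees $-1,1,1,1$. Let $Q$ be the part of nonnegative degree of
\[
\mathcal Q=k[\eta,T]\big/\big(\eta^{2s+2},\ \eta^{2s+1}g_1(T),\ \eta^{2s+1}g_2(T),\ \eta^{2s+1}g_3(T)\big),
\]
and let $Y=\Proj Q$. By \eqref{saturation}, the elements of $\mathcal Q$ killed by a power of $(T)$ are the scalar multiples of $\eta^{2s+1}G(T)$. This element is nonzero of degree $D$. Hence (T1) holds.

We now deform the configuration over $Q_0$. Keep $L$, $X_K$, the $X_h$ and $\Lambda$ fixed, and move $L'$ to $\{v=z=0,\ y=\eta Tx\}$. If $X_a$ lies in the graph of $\phi_a$, replace it by the surface $g_a(y)=0$ in the graph of $\phi_a(x,y-\eta Tx)$. This surface still meets the moved line in a $Q_0$-point, because $g_a(\eta T)=0$.

Lift the connectors within their fibres, through the moved points. They continue to meet $X_K$, by transversality. Lift the quadrics defining $X_M$, and then the hypersurfaces of degree $e$, through the moved nodes. This is possible because the nodes impose independent conditions.

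At each node, the two pieces now meet in exactly one $Q_0$-point. Gluing the curves at these points, but not at $o$, and adding $\Lambda$, we get a flat $Q_0$-scheme $\widetilde Z$. Its map to $\PP^n_{Q_0}$ is an embedding away from $o$.

Near $o$ set $x=1$, and let $o'$ be the point $v=w=z=0$, $y=\eta T$ of the moved line. For a function $g$ whose restriction to $\PP^7\cap\{v=w=z=0\}$ is $\sum c_\alpha y^\alpha$, put
\[
\partial g=\sum_{\alpha\neq0}c_\alpha\,\eta^{|\alpha|-1}T^\alpha .
\]
Then $\eta\,\partial g=g(o')-g(o)$ and $\partial(gg')=g(o')\,\partial g'+g'(o)\,\partial g$. So over $Y$ the kernel of $g\mapsto(g|_{\widetilde Z},\partial g)$ is an ideal sheaf. Since the $T_a$ generate $\cO_Y(1)$, the image of this map is
\[
\big\{(\rho,c)\in\cO_{\widetilde Z_Y}\oplus\cO_Y(1)\ :\ \rho(o')-\rho(o)=\eta c\big\}.
\]
This is the kernel of a surjection of flat modules, so it is flat. We obtain a morphism $Y\to\HH$ with image in $F$.

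For $r\geq m$, the module $H^0(\cO_{\widetilde Z}(r))$ is free over $Q_0$, and $\rho\mapsto\rho(o')-\rho(o)$ is surjective on it. So $\cA_r|_Y$ is the sheaf associated with the graded module
\[
\big\{(\rho,c)\in\big(H^0(\cO_{\widetilde Z}(r))\otimes_{Q_0}\mathcal Q\big)\oplus\mathcal Q(1)\ :\ \rho(o')-\rho(o)=\eta c\big\}\simeq\mathcal Q^{\,p(r)-1}\oplus\mathcal Q(1).
\]
Forms of degree $r$ give elements of degree zero of this module. Multiplication by $\ell\in S_1$ is the map $(\rho,c)\mapsto(\ell\rho,\ \ell(o')c+\rho(o)\partial\ell)$, of degree zero. Taking determinants gives (T2).

\smallskip
\emph{Step 4. The image of $f$.} In this family $X_K$ and the $X_h$ are fixed. So on $\PP^7_{Q_0}$ the form $\tilde y_a$ specializes to $y_a$ times a unit congruent to $1$ modulo $\eta\mathcal Q$. Therefore $\delta_a$ maps to $\eta T_a$ times such a unit.

Modulo $\eta$, the form $\psi\tilde y_a$ gives the element $(0,\psi(o)T_a)$. So $\Delta_a$ maps to $cT_a$ modulo $\eta$, with $c\in k^*$ independent of $a$. Since $\eta^{2s+2}=0$, the image of $f$ is exactly
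\[
c^D\eta^{2s+1}G(T)\neq0 .
\]
Proposition \ref{criterion} now gives the theorem.
\end{proof}

\section{Examples and open cases}\label{examples}

For $p=1$, the quadrics \eqref{twisted} are the usual equations of the Veronese variety. For $p=2$, Theorem \ref{points} applies to every $n$, and for large $r$ the ideal is generated by the trinomials
\[
\Delta(ga_1,ga_2)\Delta(ha_0,hb)-\Delta(ga_0,ga_2)\Delta(ha_1,hb)+\Delta(ga_0,ga_1)\Delta(ha_2,hb).
\]

For curves in $\PP^7$, the case $D=4$ of Theorem \ref{curves} exceeds the degree $d+2=3$ of \cite{BLMR}, and the case $D=9$ exceeds Bayer's degree $n+1=8$. In both cases the same embedded Hilbert scheme is cut out by the linear forms and quadrics of \cite{ER}.

Both theorems concern all sufficiently large $r$, and the proofs give no explicit threshold. They do not determine the degrees of the generators at the Gotzmann number itself, which is the embedding used in \cite{BLMR}. They also leave aside points with $p>n+1$, and curves in $\PP^n$ with $3\leq n\leq6$.

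\begin{thebibliography}{BLMR}
\bibitem[ABM]{ABM} M.E. Alonso, J. Brachat, B. Mourrain, \emph{The Hilbert scheme of points and its link with border basis}, arXiv:0911.3503.
\bibitem[Ba]{Ba} D. Bayer, \emph{The division algorithm and the Hilbert scheme}, Ph.D. thesis, Harvard, 1982.
\bibitem[BLMR]{BLMR} J. Brachat, P. Lella, B. Mourrain, M. Roggero, \emph{Extensors and the Hilbert scheme}, arXiv:1104.2007.
\bibitem[CCN]{CCN} D. Chen, I. Coskun, S. Nollet, \emph{Hilbert scheme of a pair of codimension two linear subspaces}, Comm. Algebra 39 (2011).
\bibitem[CHTV]{CHTV} A. Conca, J. Herzog, N.V. Trung, G. Valla, \emph{Diagonal subalgebras of bigraded algebras and embeddings of blow-ups of projective spaces}, Amer. J. Math. 119 (1997).
\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, quatri\`eme partie, Publ. Math. IH\'ES 32 (1967).
\bibitem[ER]{ER} L. Evain, M. Roggero, \emph{Quivers and equations \`a la Pl\"ucker for the Hilbert scheme}, arXiv:1612.03074.
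\bibitem[ES]{ES} T. Ekedahl, R. Skjelnes, \emph{Recovering the good component of the Hilbert scheme}, Ann. of Math. 179 (2014).
\bibitem[Fo]{Fo} J. Fogarty, \emph{Truncated Hilbert functors}, J. Reine Angew. Math. 234 (1969).
\bibitem[Go]{Go} G. Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. 158 (1978).
\bibitem[Ha]{Ha} M. Haiman, \emph{$t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math. 193 (1998).
\bibitem[HMS]{HMS} J.D. Hauenstein, L. Manivel, B. Szendr\H{o}i, \emph{On the equations defining some Hilbert schemes}, arXiv:2103.16363.
\bibitem[HP]{HP} D. Hyeon, H. Park, \emph{Grothendieck--Pl\"ucker images of Hilbert schemes are degenerate}, arXiv:1703.02703.
\bibitem[HS]{HS} M. Haiman, B. Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. 13 (2004).
\bibitem[IK]{IK} A. Iarrobino, S. Kleiman, \emph{The Gotzmann theorems and the Hilbert scheme}, Appendix C in Lecture Notes in Math. 1721, Springer, 1999.
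\bibitem[KM]{KM} F. Knudsen, D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976).
\bibitem[Me]{Me} E. Meir, \emph{Universal rings of invariants}, arXiv:2007.03845.
\bibitem[Mu]{Mu} D. Mumford, \emph{Varieties defined by quadratic equations}, in Questions on Algebraic Varieties, Cremonese, 1970.
\bibitem[Pr]{Pr} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976).
\bibitem[Se]{Se} E. Sernesi, \emph{Deformations of algebraic schemes}, Springer, 2006.
\bibitem[Va]{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).
\bibitem[Vac]{Vac} F. Vaccarino, \emph{Symmetric products, linear representations and the commuting scheme}, arXiv:math/0602660.
\bibitem[We]{We} H. Weyl, \emph{The classical groups}, Princeton University Press, 1939.
\end{thebibliography}
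\end{document}
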